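\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\Zyg}{\mathscr C}
\newcommand{\I}{\mathcal I}
\newcommand{\Sol}{\mathsf S}
\newcommand{\db}{\overline\partial}
\newcommand{\zb}{\overline z}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Partial Regularity for the Integrability of\\ Measurable Elliptic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
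\maketitle

\begin{abstract}
Nirenberg proved that a smooth elliptic structure is, in suitable local coordinates on $\R^r\times\C^n$, the span of the $\partial/\partial t_l$ and the $\partial/\partial\zb_k$. Street found the optimal regularity of these coordinates for structures of Zygmund class $\Zyg^s$, $s>1$. We treat structures with bounded measurable coefficients: almost everywhere limits of smooth elliptic structures with bounded coefficients whose Beltrami matrices have Hilbert--Schmidt norm at most $\kappa$, for any fixed $\kappa<1$. We show that bi-H\"older coordinates exist outside a closed porous set, which contains no Lebesgue point of the Beltrami matrix. They are of class $\Zyg^{s+1}$ wherever the structure is of class $\Zyg^s$, for any $s>0$. The proof combines Oka's lemma, a rapidly convergent iteration, and $H$-convergence.
\end{abstract}

\section{Introduction}
Fix integers $r\ge0$, $n\ge1$ and numbers $\kappa\in(0,1)$, $K\ge0$. Let $U\subseteq\R^r\times\C^n$ be open, with coordinates $(t,z)$, and let $\LL\subseteq\C TU$ be spanned by
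\begin{equation}\label{frame}
X_l=\partial_{t_l}+\sum_{j=1}^nE_{lj}\partial_{z_j}\quad(1\le l\le r),\qquad
L_k=\partial_{\zb_k}+\sum_{j=1}^nA_{kj}\partial_{z_j}\quad(1\le k\le n),
\end{equation}
where $E$ and $A$ are measurable matrices satisfying
\begin{equation}\label{cordes}
|A|:=\Big(\sum_{k,j}|A_{kj}|^2\Big)^{1/2}\le\kappa,\qquad |E|\le K.
\end{equation}
Then $\LL+\overline\LL=\C TU$. If $E$ and $A$ are smooth, $\LL$ is an elliptic structure (that is, it is closed under brackets) exactly when the vector fields \eqref{frame} commute. Brackets are not defined for measurable coefficients, so we pass to the closure. We call $\LL$ a \emph{measurable elliptic structure} if $(E,A)$ is the almost everywhere limit of smooth pairs $(E_\nu,A_\nu)$ which satisfy \eqref{cordes} and whose vector fields commute.

A \emph{chart} for $\LL$ is a homeomorphism $\Psi(t,z)=(t,W(t,z))$ from an open set $V\subseteq U$ onto an open subset of $\R^r\times\C^n$, such that $\Psi,\Psi^{-1}\in H^1_{\rm loc}$ and, for almost every $x\in V$, $d\Psi(x)$ is invertible and
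\[
d\Psi(x)\LL_x=\operatorname{span}_\C\{\partial_{t_1},\dots,\partial_{t_r},\partial_{\overline w_1},\dots,\partial_{\overline w_n}\}.
\]
For a ball $B$ let $\osc(A,B)=|B|^{-1}\int_B|A-A_B|$, where $A_B$ is the mean of $A$ over $B$. Our main result is the following.

\begin{thm}\label{main}
There are $c,\alpha,\epsilon>0$, depending only on $r,n,\kappa,K$, with the following property. For every measurable elliptic structure $\LL$ on $U$ there is a family of charts, whose domains cover the complement of a relatively closed set $\Sigma\subseteq U$, such that:
\begin{enumerate}[(i)]
\item The charts and their inverses are H\"older continuous with exponent $\alpha$. The transition maps are locally of the form $(t,w)\mapsto(t,H(w))$ with $H$ holomorphic.
\item Every ball $B(x,\rho)\subseteq U$ contains a ball of radius $c\rho$ which lies in the domain of one of the charts. In particular, $\Sigma$ is nowhere dense and has Hausdorff dimension at most $r+2n-c$.
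\item If $B(x,\rho)\subseteq U$ and $\osc(A,B(x,\rho))\le\epsilon$, then $B(x,c\rho)$ lies in the domain of one of the charts. In particular, $\Sigma$ contains no Lebesgue point of $A$, and $\Sigma=\emptyset$ if $A$ is continuous or has vanishing mean oscillation.
\item If $E$ and $A$ are of class $\Zyg^s$ near $x$, where $s\in(0,\infty]$, then each of the charts whose domain contains $x$ is a $\Zyg^{s+1}$ diffeomorphism near $x$.
\end{enumerate}
\end{thm}

For smooth $\LL$, the existence of charts is due to Newlander and Nirenberg \cite{NN} when $r=0$, and to Nirenberg \cite{Nir} in general. The gain of one derivative was proved by Malgrange \cite{Mal} and Webster \cite{Web} for $r=0$. Street \cite{Str} proved it for all $r$, for structures of class $\Zyg^s$ with $s>1$. Hill and Taylor \cite{HT} (for $r=0$) and Yao \cite{Yao} lowered the exponent to $s>1/2$, where brackets still make sense as distributions. In all of these results the structure is H\"older continuous, and the size of the chart depends on a H\"older norm.

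When $(r,n)=(0,1)$, the measurable Riemann mapping theorem \cite{Mor,AB} gives charts at every point, for every $\kappa<1$. For discontinuous coefficients and $n\ge2$, the closest result we know is due to Zhuravlev \cite{Zhu}. He constructs a homeomorphic solution when $A$ is defined on all of $\C^n$, is sufficiently small, and has generalized derivatives. Theorem \ref{main} is local, assumes no derivatives, and allows every $\kappa<1$.

The paper is arranged as follows. Section \ref{S:not} fixes notation, and Section \ref{S:bun} contains some elementary facts about the bundles \eqref{frame}. Section \ref{S:pde} gives the elliptic estimates we need. In Section \ref{S:tech}, which is the core of the paper, we construct holomorphic functions for smooth complex structures, with bounds that involve only $n$ and $\kappa$. In Section \ref{S:proof} we deduce Theorem \ref{main}.

\subsection{Some Further Comments}
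After a linear change of coordinates, every structure in Street's theorem is locally a measurable elliptic structure; see Lemma \ref{approx}. This deduction uses his theorem, so Theorem \ref{main} extends that theorem and does not give a new proof of it. For such structures, parts (ii) and (iii) complement the quantitative result of \cite[\S7]{Str}: the radius $c\rho$ depends on no modulus of continuity.

The bound on $A$ in \eqref{cordes} is a condition of Cordes type \cite{Cor}. The value $\kappa=1$ cannot be allowed, as $n=1$, $A\equiv1$ shows. Nor can the bound be replaced by uniform ellipticity, that is, by a lower bound on the angle between $\LL$ and $\overline\LL$; see Example \ref{twistor}.

When $n\ge2$, cutting off or mollifying $A$ destroys integrability, so the one-variable proof does not carry over. Malgrange's method needs coordinate changes with bounded derivatives, and these are not available here. We therefore never change coordinates. Instead we improve, simultaneously, an almost holomorphic map $w$ and an approximate Dolbeault lemma on the polyhedra $\{\max_j|w_j|<\sigma\}$. The mechanism is Oka's way of passing from a domain $V$ to $V\cap\{|f|<1\}$ (see \cite[\S2.7]{Hor2}), which we make quantitative and apply to almost holomorphic $f$. Rapid iteration on shrinking domains was introduced into this subject by Webster \cite{Web}. To find a ball on which the iteration can start, we use the $H$-convergence of Murat and Tartar \cite{MT}.

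\subsection{A Consequence and a Question}
For H\"older structures, Theorem \ref{main} gives a criterion which is valid for every positive exponent.

\begin{cor}
Let $s>0$ and let $\LL$ be a $\Zyg^s$ sub-bundle of $\C T\R^{r+2n}$, of rank $r+n$, with $\LL+\overline\LL=\C T\R^{r+2n}$. Then $\LL$ is carried to $\operatorname{span}\{\partial_t,\partial_{\overline w}\}$ by a $\Zyg^{s+1}$ diffeomorphism near $x$ if and only if, near $x$, it is a uniform limit of smooth elliptic structures.
\end{cor}
\begin{proof}
After a linear change of coordinates, $\LL$ and all sub-bundles uniformly close to it satisfy \eqref{frame} and \eqref{cordes} near $x$. Apply Theorem \ref{main} (iii) and (iv) for one direction, and Lemma \ref{approx} for the other.
\end{proof}

Theorem \ref{main} falls short of a complete analogue of the measurable Riemann mapping theorem in two respects, which we have not been able to settle.

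\begin{question}
Can $\Sigma$ always be taken empty? Can the Hilbert--Schmidt norm in \eqref{cordes} be replaced by the operator norm?
\end{question}

\section{Function Spaces and Notation}\label{S:not}
We write $\Zyg^s$ for the Zygmund space, as in \cite[\S2]{Str}; it is the usual H\"older space when $s$ is not an integer. We write $\|u\|_V$ and $\|u\|_{1,V}$ for the norms in $L^2(V)$ and $H^1(V)=W^{1,2}(V)$. We set $B_\rho=B(0,\rho)$ and $|w|_\infty=\max_j|w_j|$. For bounded open sets and $d\in(0,1]$, the notation $V'\subset_dV$ means that $B(x,d)\subseteq V$ for all $x\in V'$.

The remaining notation concerns the case $r=0$. A constant is \emph{admissible} if it depends only on $n$ and $\kappa$. Unless we say otherwise, $C$ denotes an admissible constant, which may change from line to line. For $V\subseteq\C^n$ open, $\I(V)$ is the set of smooth $A$ on $V$ with $|A|\le\kappa$ and $[L_j,L_k]=0$ for all $j,k$. We put $R=4\sqrt n/(1-\kappa)$. All bounded open sets in Sections \ref{S:pde} and \ref{S:tech} lie in $B_R$.

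A \emph{$q$-form} is an expression $u=\sum_{|I|=q}u_I\,d\zb^I$, where the $d\zb^I$ are taken to be orthonormal. Letting vector fields act on the coefficients, and writing $\iota_k$ for the adjoint of $d\zb_k\wedge$, we set
\[
\delta=\sum_kd\zb_k\wedge L_k,\qquad \db=\sum_kd\zb_k\wedge\partial_{\zb_k},\qquad\vartheta=-\sum_k\iota_k\partial_{z_k},\qquad D=\delta+\vartheta,\qquad D_0=\db+\vartheta.
\]
The operator $\delta$ obeys the Leibniz rule, and $\delta^2=0$ on $V$ if $A\in\I(V)$. Also $\vartheta^2=0$, and $D_0$ is self-adjoint with $D_0^2=-\Delta/4$. For a sequence $A_\nu$ we write $\delta_\nu$, $D_\nu$, and so on.

For a constant matrix $A_*$, the map $\ell(z)=z-A_*^\top\zb$ satisfies $\delta_*\ell=0$. We call $\ell$ a \emph{model map} if $A_*$ has operator norm at most $\kappa$. A model map preserves orientation and satisfies $(1-\kappa)|z|\le|\ell(z)|\le2|z|$.

\section{Bundles}\label{S:bun}
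\begin{lemma}\label{approx}
Suppose $E$ and $A$ are continuous and satisfy \eqref{cordes}. Suppose that near each point some $C^1$ diffeomorphism carries $\LL$ to $\operatorname{span}\{\partial_t,\partial_{\overline w}\}$. Then on each $U'\Subset U$, $\LL$ is a uniform limit of smooth elliptic structures. In particular it is a measurable elliptic structure on $U'$, for any constants $\kappa'\in(\kappa,1)$ and $K'>K$.
\end{lemma}
\begin{proof}
If $(T,W)$ is such a diffeomorphism, then so is $(t,W)$, locally. The transition maps between the maps $(t,W)$ have the form $(t,H(w))$ with $H$ holomorphic. They define a second smooth structure on $U$, compatible with the $C^1$ structure, in which $\LL$ is smooth and involutive. Near $\overline{U'}$, approximate the identity map in $C^1$ by embeddings which are smooth from the second structure to the first, and push $\LL$ forward.
\end{proof}

The vector field $Y_l=X_l+\sum_kc_kL_k$ is real exactly when $\overline c_j=E_{lj}+\sum_kc_kA_{kj}$ for all $j$. This system has a unique solution, which depends smoothly on the values of $E$ and $A$, and $|c|\le K/(1-\kappa)$. We keep the notation $Y_l$ for the resulting real sections of $\LL$.

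\begin{lemma}\label{leaves}
If $\LL$ is a smooth elliptic structure, then the $Y_l$ commute and their flows preserve $\operatorname{span}\{L_k\}$. Their integral manifolds (the \emph{leaves}) are graphs over $t$ with slope at most $K_1$, where $K_1\ge1$ depends only on $r,\kappa,K$.
\end{lemma}
\begin{proof}
The brackets $[Y_l,Y_m]$ and $[Y_l,L_k]$ are sections of $\LL$ without $\partial_t$ component, so they lie in $\operatorname{span}\{L_k\}$. The first is real, and this span contains no nonzero real vector. The slope bound is the bound on $c$.
\end{proof}

The next example is a local form of the twistor construction \cite{AHS}.

\begin{example}\label{twistor}
On $\C^2\times\{|z_3|<1/2\}$, let $\LL_\lambda$ be spanned by $\partial_{\zb_1}+\lambda\partial_{z_2}$, $\partial_{\zb_2}-\lambda\partial_{z_1}$ and $\partial_{\zb_3}$, where $\lambda=\lambda(z_3)$. For every value of $\lambda$ the spaces $\LL_\lambda$ and $\overline{\LL_\lambda}$ are orthogonal, and $\LL_\lambda$ is involutive when $\lambda$ is holomorphic. Apply Runge's theorem to locally constant functions on unions of small disjoint closed squares which fill most of the disc. This gives polynomials $\lambda_\nu\to\zb_3$ almost everywhere. Thus $\LL_{\zb_3}$ is an almost everywhere limit of uniformly elliptic smooth structures. By taking brackets we see that every distribution annihilated by $\LL_{\zb_3}$ is independent of $z_1$ and $z_2$. So there is no chart on any open set.
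\end{example}

\section{Elliptic PDEs}\label{S:pde}
In this section $r=0$.

\subsection{A first order system}
Let $A$ be measurable on $\C^n$ with $|A|\le\kappa$, and put $A^j=\sum_kA_{kj}d\zb_k$. Then $(D-D_0)u=\sum_jA^j\wedge\partial_{z_j}u$. For $u\in H^1(\C^n)$ we have $\sum_j\|\partial_{z_j}u\|^2=\|D_0u\|^2=\frac14\|\nabla u\|^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{coercive}
\|(D-D_0)u\|\le\kappa\|D_0u\|,\qquad\text{and so}\qquad\re\langle Du,D_0u\rangle\ge(1-\kappa)\|D_0u\|^2.
\end{equation}
This is the only place where we need the Hilbert--Schmidt norm.

Since $\|D_0u\|\le\|(D_0+i)u\|$, a Neumann series shows that $D+i:H^1(\C^n)\to L^2(\C^n)$ has an inverse, of admissible norm. Applying \eqref{coercive} to $u$ times a cutoff gives
\begin{equation}\label{cacc}
\|u\|_{1,V'}\le C\big(\|Du\|_V+d^{-1}\|u\|_V\big)\qquad\text{if }V'\subset_dV\text{ and }u\in H^1_{\rm loc}(V).
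\end{equation}
On functions, $D=\delta$. Where $A$ is smooth, $D$ is an elliptic operator with smooth coefficients.

\begin{lemma}\label{regularize}
Let $A\in\I(V)$ and let $u\in L^2(V)$ be a smooth $q$-form, $q\ge1$. There are smooth forms $v,v',y$ on $V$ with
\[
u=\delta v+v'+y,\qquad\vartheta y=0,\qquad\|v\|_{1,V}+\|v'\|_{1,V}+\|y\|_V\le C\|u\|_V.
\]
If $V'\subset_dV$, then $u'=v'+y$ satisfies $\|u'\|_{1,V'}\le C(\|\delta u\|_V+d^{-1}\|u\|_V)$.
\end{lemma}
\begin{proof}
Extend $A$ and $u$ by zero and let $Q=(D+i)^{-1}u$, which is smooth on $V$. Write $Q_j$ for its part of degree $j$, and take $v=Q_{q-1}$, $v'=iQ_q$, $y=\vartheta Q_{q+1}$. On $V$ we have $Dy=\delta y=\delta u-\delta v'$. The last assertion now follows from \eqref{cacc}.
\end{proof}

\subsection{A real second order equation}
Put $\theta_j=dz_j-A^j$, so that $df=\sum_j(\partial_{z_j}f)\theta_j+\delta f$. Let $J$ be the real endomorphism of the cotangent space which equals $i$ on the span of the $\theta_j$. Let $J_0$ be the one for $A=0$, and let $a=-J_0J$. Every real covector is of the form $\xi=2\re\sum_jp_j\theta_j$, with $|p|$ comparable to $|\xi|$, and a computation gives
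\[
\xi\cdot a\xi=4\big(|p|^2-|Ap|^2\big).
\]
So $a$ is a real matrix which is bounded and uniformly elliptic, with admissible constants. We have $a\,df=-iJ_0\,df-J_0(J-i)\delta f$, and $J_0$ is constant and antisymmetric. Hence
\begin{equation}\label{realeq}
\dv(a\nabla f)=\dv(\Gamma\,\delta f),\qquad |\Gamma|\le C.
\end{equation}

Call $f$ \emph{$a$-harmonic} if $\dv(a\nabla f)=0$. This includes the solutions of $\delta f=0$. If $A$ is smooth, $a$-harmonic functions are smooth. By the De Giorgi--Nash--Moser theorem \cite[Chapter 8]{GT}, there is an admissible $\alpha\in(0,1)$ such that, for $f$ $a$-harmonic on $B=B(x,d)$ and $|x'-x|\le d/2$,
\begin{equation}\label{dg}
|f(x)|\le Cd^{-n}\|f\|_B,\qquad |f(x')-f(x)|\le C\big(|x'-x|/d\big)^\alpha\sup_B|f|.
\end{equation}
Suppose $f\in H^1_{\rm loc}(V)$ and $\delta f\in L^2(V)$. Solving $\dv(a\nabla\phi)=\dv(\Gamma\delta f)$ with $\phi\in H^1_0(V)$, we obtain an $a$-harmonic function $\tilde f=f-\phi$ with
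\begin{equation}\label{replace}
\|\tilde f-f\|_{1,V}+\|\delta\tilde f\|_V\le C\|\delta f\|_V.
\end{equation}
We call $\tilde f$ the \emph{harmonic replacement} of $f$.

\begin{lemma}\label{mult}
Put $\beta=\alpha/(2n)$. Let $f$ be $a$-harmonic on $V$, with $|f|\le3$ and $\|\delta f\|_V\le\eta$, where $0<\eta\le1$. If $V'\subset_dV$ and $u\in H^1(V)$, then
\[
\big\||\nabla f|\,u\big\|_{V'}\le Cd^{-1}\|u\|_{1,V},\qquad\big\||\delta f|\,u\big\|_{V'}\le Cd^{-n}\eta^\beta\|u\|_{1,V}.
\]
\end{lemma}
\begin{proof}
For a constant $f_0$ and a real, compactly supported $\phi\in H^1(V)$, Caccioppoli's inequality reads
\begin{equation}\label{wcacc}
\int\phi^2|\nabla f|^2\le C\int|f-f_0|^2|\nabla\phi|^2.
\end{equation}
Taking $\phi$ to be $|u|$ times a cutoff gives the first estimate.

For the second, let $\rho=d\eta^{1/2n}/8$. Cover $V'$ by balls $B_i=B(x_i,\rho)$, $x_i\in V'$, whose doubles $2B_i$ have bounded overlap. Let $u_i$ be the mean of $u$ on $2B_i$. By \eqref{dg}, $|f-f(x_i)|\le C\eta^\beta$ on $2B_i$. Apply \eqref{wcacc} with $\phi$ equal to $|u-u_i|$ times a cutoff, and use Poincar\'e's inequality. This gives
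\[
\big\||\delta f|(u-u_i)\big\|_{B_i}\le C\eta^\beta\|\nabla u\|_{2B_i}.
\]
Also $\||\delta f|u_i\|_{B_i}\le C\eta\rho^{-n}\|u\|_{2B_i}\le Cd^{-n}\eta^{1/2}\|u\|_{2B_i}$. Square and sum over $i$.
\end{proof}

\section{The Main Technical Result}\label{S:tech}
In this section $r=0$.

\begin{thm}\label{tech}
Let $\tau>0$. There are $\rho_0,\epsilon_0>0$, depending only on $n,\kappa,\tau$, such that the following holds. For every $A\in\I(B_1)$ there are a ball $B(z_0,\rho)\subseteq B_{1/2}$ with $\rho\ge\rho_0$, a model map $\ell$, and a smooth map $W:B(z_0,\rho)\to\C^n$ with
\[
\delta W=0,\qquad |W(z)-\ell(z-z_0)|\le\tau\rho.
\]
If $\int_{B_1}|A-A_*|\le\epsilon_0$ for a constant matrix $A_*$ with $|A_*|\le\kappa$, we may take $z_0=0$.
\end{thm}

\subsection{A Reduction}
We deduce Theorem \ref{tech} from the next proposition, which converts almost holomorphic maps into holomorphic ones. Note that the $A_\nu$ in it are not assumed to converge.

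\begin{prop}\label{exact}
Let $A_\nu\in\I(B_R)$, let $A_*$ be a constant matrix, and let $\ell(z)=z-A_*^\top\zb$. Suppose there are $w_\nu\in H^1(B_R;\C^n)$ with $w_\nu\to\ell$ and $\delta_\nu w_\nu\to0$ in $L^2(B_R)$. Then $\ell$ is a model map. Moreover, for each $\tau>0$ and all large $\nu$ there is a smooth $W_\nu:B_{1/3}\to\C^n$ with $\delta_\nu W_\nu=0$ and $|W_\nu-\ell|\le\tau$.
\end{prop}

The maps $w_\nu$ will come from the following lemma. The first half of its proof is the usual compactness argument for $H$-convergence \cite{MT}. The second half shows that integrability makes the fluxes converge strongly.

\begin{lemma}\label{hconv}
Let $A_\nu\in\I(B_1)$. Along a subsequence, there are $w_\nu\in H^1(B_{1/2};\C^n)$ such that $w_\nu\to z$ in $L^2(B_{1/2})$ and $\delta_\nu w_\nu$ converges in $L^2(B_{1/2})$.
\end{lemma}
\begin{proof}
Give $\mathcal H=H^1_0(B_1)$ the inner product $(u,v)=\langle\db u,\db v\rangle$. By \eqref{coercive}, $\langle\delta_\nu u,\db v\rangle=((I+S_\nu)u,v)$ for an operator $S_\nu$ of norm at most $\kappa$. The operators $T_\nu=(I+S_\nu)^{-1}$ are uniformly bounded, and $\re(T_\nu h,h)\ge\frac{1-\kappa}4(h,h)$. A subsequence converges weakly to an operator $T$ with the same bounds, and $T$ is onto by the Lax--Milgram lemma. Choose $h_j\in\mathcal H$ with $Th_j=z_j$ on $B_{1/2}$, and put $w_\nu=(T_\nu h_1,\dots,T_\nu h_n)$. By Rellich's theorem, $w_\nu\to z$ in $L^2(B_{1/2})$.

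It remains to show that $\{\delta_\nu T_\nu h\}$ is precompact in $L^2(B_{1/2})$ for each $h\in\mathcal H$. By density we may assume $h\in C_c^\infty(B_1)$. Then $y_\nu=\delta_\nu T_\nu h-\db h$ satisfies $\vartheta y_\nu=0$. It is smooth by elliptic regularity, and $\delta_\nu y_\nu=-\delta_\nu\db h$ because $\delta_\nu^2=0$. So $y_\nu$ and $D_\nu y_\nu$ are bounded in $L^2(B_1)$. By \eqref{cacc}, $y_\nu$ is bounded in $H^1(B_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Suppose the first assertion fails. Then there are $A_\nu\in\I(B_1)$ for which no ball of radius at least $1/\nu$ works. Take $w_\nu$ from Lemma \ref{hconv}, and let $G$ be the $L^2$ limit of the matrices $(L_{\nu,k}w_{\nu,j})_{k,j}$. Let $z_0\in B_{1/2}$ be an $L^2$ Lebesgue point of $G$, and put $A_*=G(z_0)$. Choose $\rho_m\downarrow0$ and set
\[
\tilde A_m(z)=A_{\nu_m}(z_0+\rho_mz),\qquad\tilde w_m(z)=\rho_m^{-1}\big(w_{\nu_m}(z_0+\rho_mz)-z_0\big)-A_*^\top\zb.
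\]
If $\nu_m\ge3/\rho_m$ grows fast enough, then $\tilde w_m\to z-A_*^\top\zb$ and $\tilde\delta_m\tilde w_m\to0$ in $L^2(B_R)$. Proposition \ref{exact}, with $\tau/3$ in place of $\tau$, shows that $B(z_0,\rho_m/3)$ works for $A_{\nu_m}$ when $m$ is large. This is a contradiction.

We claim that the second assertion holds with $\rho=1/(6R)$. If not, there are counterexamples $A_\nu$ which converge in $L^1(B_1)$, hence in $L^2(B_1)$, to a constant $A_*$. Rescale $B_{1/2}$ to $B_R$ and apply Proposition \ref{exact} with $w_\nu=\ell$ to get a contradiction.
\end{proof}

The rest of this section proves Proposition \ref{exact}, in the following steps.
\begin{itemize}
\item In Section \ref{S:sol} we formulate an approximate Dolbeault lemma, and show that its error can be raised to any power.
\item In Section \ref{S:oka} we transfer it to polyhedra defined by an almost holomorphic map.
\item In Section \ref{S:iter} we iterate these two steps and obtain holomorphic functions.
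\item In Section \ref{S:start} we verify the hypotheses of the iteration.
\end{itemize}
Until Section \ref{S:start} we fix $A\in\I(B_R)$.

\subsection{Approximate solvability}\label{S:sol}
\begin{defn}
Let $V'\subseteq V$ be open, $M\ge1$ and $\mu>0$. We say $\Sol(V,V';M,\mu)$ holds if, for every $q\ge1$ and every smooth $q$-form $u\in L^2(V)$, there is a smooth $(q-1)$-form $v$ on $V'$ with
\begin{equation}\label{sol}
\|v\|_{1,V'}\le M\|u\|_V,\qquad\|u-\delta v\|_{V'}\le\mu\|u\|_V+M\|\delta u\|_V.
\end{equation}
Open sets $V_0,\dots,V_m$ form an \emph{$(M,\mu)$-chain} if $V_{i+1}\subset_{1/M}V_i$ and $\Sol(V_i,V_{i+1};M,\mu)$ holds for $0\le i<m$.
\end{defn}

If $\|\delta u\|_V\ge\|u\|_V$, then $v=0$ satisfies \eqref{sol}. So it suffices to consider forms with $\|u\|_V=1$ and $\|\delta u\|_V\le1$. A chain remains a chain when $M$ or $\mu$ is increased.

\begin{lemma}\label{compose}
If $V_0,\dots,V_m$ is an $(M,\mu)$-chain and $\mu\le1/2$, then $V_0,V_m$ is a $(3mM^2,\mu^m)$-chain.
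\end{lemma}
\begin{proof}
Let $\|u\|_{V_0}=1$ and $\|\delta u\|_{V_0}=e\le1$. Put $u_0=u$ and $u_i=u_{i-1}-\delta v_i$ on $V_i$, where $v_i$ is given by \eqref{sol} for $u_{i-1}$. Since $\delta u_i=\delta u$, induction gives $\|u_i\|_{V_i}\le\mu^i+2Me\le3M$. Hence $\|v_i\|_{1,V_i}\le3M^2$, and $v=\sum_iv_i$ works.
\end{proof}

\subsection{Oka's lemma for almost holomorphic functions}\label{S:oka}
\begin{lemma}\label{oka}
Let $M\ge2$ and let $V_0,\dots,V_6$ be an $(M,\mu)$-chain. Let $f$ be $a$-harmonic on $V_0$, with $|f|\le3$ and $\|\delta f\|_{V_0}\le\min\{1,\mu^{1/\beta}\}$. If $\frac12\le\sigma'\le\sigma-M^{-1}$ and $\sigma\le2$, then
\[
V=V_0\cap\{|f|<\sigma\},\qquad V'=V_6\cap\{|f|<\sigma'\}
\]
form an $(M^C,M^C\mu)$-chain.
\end{lemma}
\begin{proof}
In this proof $X\lesssim Y$ means $X\le M^CY$. Let $\sigma=\sigma_0>\dots>\sigma_4=\sigma'$ be equally spaced, and put $V_{i,j}=V_i\cap\{|f|<\sigma_j\}$. By \eqref{dg}, $V_{i+1,j+1}\subset_dV_{i,j}$ with $d=M^{-C}$. In particular $V'\subset_dV$.

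Let $u$ be a smooth $q$-form with $\|u\|_V=1$ and $\|\delta u\|_V\le1$, and put $e=\mu+\|\delta u\|_V$. By Lemma \ref{regularize}, $u=\delta v_*+u'$ with $\|v_*\|_{1,V}\lesssim1$ and $\|u'\|_{1,V_{1,1}}\lesssim1$. Choose $\chi\in C_c^\infty(V_{1,2})$ with $0\le\chi\le1$, $\chi=1$ on $V_{2,3}$ and $|\nabla\chi|\lesssim1$. Put $g=f/\sigma_3$. On $V_2$, the form $\delta\chi$ vanishes wherever $|g|<1$. So for $m\ge0$,
\[
h_m=g^{-m-1}\,\delta\chi\wedge u'
\]
extends by zero to a smooth $(q+1)$-form on $V_2$, with $\|h_m\|_{V_2}\lesssim1$. We have
\[
\delta h_m=-(m+1)g^{-m-2}\,\delta g\wedge\delta\chi\wedge u'-g^{-m-1}\,\delta\chi\wedge\delta u.
\]
Lemma \ref{mult}, applied to $V_{2,2}\subset_dV_{1,1}$, gives $\|\delta h_m\|_{V_2}\lesssim(m+1)e$. By $\Sol(V_2,V_3;M,\mu)$ there are smooth $q$-forms $b_m$ on $V_3$ with
\[
\|b_m\|_{1,V_3}\lesssim1,\qquad\|h_m-\delta b_m\|_{V_3}\lesssim(m+1)e.
\]
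(If $q=n$, then $h_m=0$ and we take $b_m=0$.)

Put $c_0=\chi u'-gb_0$ and $c_m=b_{m-1}-gb_m$ for $m\ge1$. Since $gh_0=\delta\chi\wedge u'$ and $gh_m=h_{m-1}$,
\begin{align*}
\delta c_0&=\chi\,\delta u+g(h_0-\delta b_0)-\delta g\wedge b_0,\\
\delta c_m&=(\delta b_{m-1}-h_{m-1})+g(h_m-\delta b_m)-\delta g\wedge b_m.
\end{align*}
Using Lemma \ref{mult} again, we get $\|c_m\|_{V_4}\lesssim1$ and $\|\delta c_m\|_{V_4}\lesssim(m+1)e$. By $\Sol(V_4,V_5;M,\mu)$ there are smooth $v_m$ on $V_5$ with
\[
\|v_m\|_{1,V_5}\lesssim1,\qquad\|c_m-\delta v_m\|_{V_5}\lesssim(m+1)e.
\]

On $V'$ we have $\chi=1$ and $|g|\le1-1/(8M)$. Put $v=\sum_{m=0}^{k}g^mv_m$. The sum $\sum_{m=0}^kg^mc_m$ telescopes to $u'-g^{k+1}b_k$, so
\[
u'-\delta v=\sum_{m=0}^kg^m(c_m-\delta v_m)-\sum_{m=1}^kmg^{m-1}\,\delta g\wedge v_m+g^{k+1}b_k.
\]
Apply both estimates of Lemma \ref{mult} to $V_6\subset_{1/M}V_5$, and use $\sum_m(m+1)(1-1/(8M))^m\lesssim1$. We find $\|v\|_{1,V'}\lesssim1$ uniformly in $k$, and $\|u'-\delta v\|_{V'}\lesssim e$ once $k$ is large. Thus $v_*+v$ is the required form.
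\end{proof}

\begin{cor}\label{poly}
Put $N=6^n$. There is an admissible $\gamma\ge1$ such that the following holds. Let $M\ge2$ and let $V_0,\dots,V_N$ be an $(M,\mu)$-chain. Let $w:V_0\to\C^n$ be $a$-harmonic, with $|w|_\infty\le3$ and $\|\delta w\|_{V_0}\le\min\{1,\mu^{1/\beta}\}$. If $\frac12\le\sigma'\le\sigma-M^{-2}$ and $\sigma\le2$, then $V_0\cap\{|w|_\infty<\sigma\}$ and $V_N\cap\{|w|_\infty<\sigma'\}$ form an $(M^\gamma,M^\gamma\mu)$-chain.
\end{cor}
\begin{proof}
Suppose $U_0,\dots,U_{6k}$ is an $(M^C,M^C\mu)$-chain in $V_0$, where $6k\le N$. By Lemma \ref{oka}, the sets $U_{6i}\cap\{|w_j|<\sigma-i(\sigma-\sigma')/k\}$, $0\le i\le k$, form such a chain with a larger admissible $C$. Do this for $j=1,\dots,n$ in turn.
\end{proof}

\subsection{The iteration}\label{S:iter}
Put $p=(n+2)\gamma+4$. We say that $(V_0,\dots,V_N,w)$ is \emph{$(M,\sigma)$-good} if:
\begin{enumerate}[(a)]
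\item $V_0,\dots,V_N$ is an $(M,M^{-p})$-chain;
\item $w:V_0\to\C^n$ is $a$-harmonic, $|w|_\infty\le3$, and $\|\delta w\|_{V_0}\le M^{-p/\beta}$;
\item $\{x\in V_0:|w(x)|_\infty<\sigma\}\subseteq V_N$.
\end{enumerate}

\begin{lemma}\label{iterate}
There is an admissible $M_0$ with the following property. If $M\ge M_0$ and $(V_0,\dots,V_N,w)$ is $(M,2)$-good, then on $G=\{x\in V_0:|w(x)|_\infty<1\}$ there is a smooth map $W$ with $\delta W=0$ and $|W-w|_\infty\le2M^{-2}$.
\end{lemma}
\begin{proof}
Fix an admissible integer $m\ge(2\gamma+1)p/\beta$, and take $M_0\ge(N+2)m+1$ large. Suppose we have $(M,\sigma)$-good data with $M\ge M_0$ and $1\le\sigma\le2$. Put $M'=M^{2\gamma+1}$. We construct $(M',\sigma-M^{-1})$-good data $(V_0',\dots,V_N',w')$ such that
\begin{equation}\label{step}
\{x\in V_0:|w(x)|_\infty<\sigma-M^{-1}\}\subseteq V_0'\subseteq V_0,\qquad|w'-w|_\infty\le M^{-2}\text{ on }V_0'.
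\end{equation}

For $0\le j\le M$ let $P_j=\{x\in V_0:|w(x)|_\infty<\sigma-jM^{-2}\}$. By (c) and Corollary \ref{poly}, the $P_j$ form an $(M^\gamma,M^{-1})$-chain. By Lemma \ref{compose}, each pair $P_j,P_{j+m}$ is an $(M',M^{-m})$-chain, and our choice of $m$ gives
\[
M^{-m}\le(M')^{-p/\beta}\le(M')^{-p}.
\]
So the sets $V_i'=P_{(i+2)m}$, $0\le i\le N$, satisfy (a) with $M'$ in place of $M$. They also satisfy the inclusions in \eqref{step}.

Put $\eta=M^{-p/\beta}$. Apply $\Sol(P_0,P_m;M',M^{-m})$ to the components of $\delta w$, which are $\delta$-closed. This gives a smooth $v:P_m\to\C^n$ with
\[
\|v\|_{1,P_m}\le M'\eta,\qquad\|\delta(w-v)\|_{P_m}\le M^{-m}\eta.
\]
Let $w'$ be the harmonic replacement of $w-v$ on $P_m$. By \eqref{replace}, $\|\delta w'\|_{P_m}\le CM^{-m}\eta\le(M')^{-p/\beta}$ and $\|w'-w\|_{P_m}\le CM'\eta$. Since $w'-w$ is $a$-harmonic, \eqref{dg} shows that on $P_{m+1}\supseteq V_0'$,
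\[
|w'-w|_\infty\le CM^{n\gamma}M'\eta\le CM^{-3}\le M^{-2}.
\]
This proves \eqref{step} and (b). If $x\in V_0'$ and $|w'(x)|_\infty<\sigma-M^{-1}$, then $|w(x)|_\infty<\sigma-(M-1)M^{-2}$, so $x\in V_N'$. This proves (c).

Now repeat the construction, starting from $\sigma=2$. We obtain parameters with $M_{j+1}\ge M_j^3$ and $\sigma_j\ge3/2$, and maps $w^{(j)}$. By \eqref{step} and induction, every $w^{(j)}$ is defined on $G$ and satisfies $|w^{(j)}-w|_\infty\le2M^{-2}$ there. The $w^{(j)}$ converge uniformly on $G$, and $\|\delta w^{(j)}\|_G\to0$. The limit $W$ satisfies $\delta W=0$, and is therefore smooth.
\end{proof}

\subsection{Proof of Proposition \ref{exact}}\label{S:start}
Take $A_\nu$, $w_\nu$ and $\ell$ as in the proposition. By \eqref{replace} we may assume that $w_\nu$ is $a_\nu$-harmonic. Then $w_\nu\to\ell$ locally uniformly in $B_R$, by \eqref{dg}, and weakly in $H^1_{\rm loc}$, by \eqref{cacc}.

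We first show that $\ell$ is a model map. Fix $b\in\C^n$ and let $f_\nu=b\cdot w_\nu$. Since $|\partial_{\zb}f_\nu|\le\kappa|\partial_zf_\nu|+|\delta_\nu f_\nu|$,
\[
|\partial_zf_\nu|^2-|\partial_{\zb}f_\nu|^2\ge(1-\kappa^2)|\partial_zf_\nu|^2-o(1),
\]
where the error tends to zero in $L^1_{\rm loc}$. The left side is a sum of $2\times2$ Jacobian determinants, so it converges as a distribution to the same expression for $b\cdot\ell$. The first term on the right is weakly lower semicontinuous. Hence $|A_*b|\le\kappa|b|$.

\begin{lemma}\label{start}
Let $V'\Subset V\Subset B_R$ be convex open sets. There is $M_1$ such that, for every $\mu>0$, $\Sol(V,V';M_1,\mu)$ holds for $A_\nu$ when $\nu$ is large.
\end{lemma}
\begin{proof}
Choose convex open sets $V'\Subset U_3\Subset U_2\Subset U_1\Subset V$. In this proof $C$ may depend on these sets and on $\ell$, but not on $\mu$ or $\nu$.

Since $z=\ell+A_*^\top\zb$, a form $F$ with polynomial coefficients can be written as $\tilde F(\ell,\zb)$, with $\tilde F$ a holomorphic polynomial. Put $F_\nu=\tilde F(w_\nu,\zb)$. By the chain rule,
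\begin{equation}\label{recover}
F_\nu\to F\quad\text{and}\quad L_{\nu,k}F_\nu\to L_{*,k}F\quad\text{in }L^2(V),\qquad1\le k\le n.
\end{equation}
Applying \eqref{cacc} to each coefficient gives $\limsup_\nu\|F_\nu\|_{1,V'}\le C\|F\|_{1,U_3}$.

Let $M_1$ be large, and suppose the conclusion fails for some $\mu$. Along a subsequence there are then $q$-forms $u_\nu$ for which \eqref{sol} has no solution, with $\|u_\nu\|_V=1$ and $\|\delta_\nu u_\nu\|_V\to e\in[0,1]$. By Lemma \ref{regularize}, $u_\nu=\delta_\nu v_\nu+u_\nu'$ with $\|v_\nu\|_{1,U_1}+\|u_\nu'\|_{1,U_1}\le C$. We may assume that $u_\nu'\to u$ in $L^2(U_1)$, where $\|u\|_{1,U_1}\le C$. We claim that
\begin{equation}\label{limclosed}
\|\delta_*u\|_{U_2}\le Ce.
\end{equation}

Polynomials are dense in $H^1(U_1)$. So \eqref{recover} and a diagonal argument give smooth forms $\tilde u_\nu$ with $\tilde u_\nu\to u$ and $\delta_\nu\tilde u_\nu\to\delta_*u$ in $L^2(U_1)$. Apply Lemma \ref{regularize} to $u_\nu'-\tilde u_\nu$, which tends to zero in $L^2(U_1)$. We obtain $y_\nu$ such that, in $L^2(U_1)$,
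\[
y_\nu\to0,\qquad\vartheta y_\nu=0,\qquad\delta_\nu y_\nu=\delta_\nu u_\nu-\delta_*u+o(1).
\]
Let $\chi\in C_c^\infty(U_1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $U_2$. Then
\begin{equation}\label{Dy}
D_\nu(\chi y_\nu)=\chi\delta_\nu u_\nu-\chi\delta_*u+o(1)\quad\text{in }L^2(\C^n).
\end{equation}
By \eqref{coercive}, $\chi y_\nu$ is bounded in $H^1$. Hence $D_0(\chi y_\nu)\to0$ weakly in $L^2$, and its pairing with the fixed form $\chi\delta_*u$ tends to zero. Pairing \eqref{Dy} with $D_0(\chi y_\nu)$ and using \eqref{coercive}, we get
\[
(1-\kappa)\|D_0(\chi y_\nu)\|^2\le e\|D_0(\chi y_\nu)\|+o(1).
\]
So $\limsup\|D_\nu(\chi y_\nu)\|\le Ce$, and \eqref{limclosed} follows from \eqref{Dy}.

In the linear coordinates $\ell$, the operator $\delta_*$ is the usual $\db$, written in a constant frame. By H\"ormander's theorem \cite{Hor1}, on a bounded convex domain every $\db$-closed $L^2$ form of positive degree has a primitive whose $L^2$ norm is at most a constant times its own. The primitive of least norm is coclosed, and so obeys interior $H^1$ estimates. Apply this on $U_2$, first to find $u''$ with $\delta_*u''=\delta_*u$ and $\|u''\|_{U_2}\le Ce$, and then to $u-u''$. We obtain $v$ with $\|v\|_{1,U_3}\le C$ and $\|u-\delta_*v\|_{U_3}\le Ce$.

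Approximating $v$ in $H^1(U_3)$, we find a polynomial form $F$ with $\|F\|_{1,U_3}\le C$ and $\|u-\delta_*F\|_{U_3}\le Ce+\mu/2$. By \eqref{recover},
\[
\limsup_\nu\|v_\nu+F_\nu\|_{1,V'}\le C,\qquad\limsup_\nu\|u_\nu-\delta_\nu(v_\nu+F_\nu)\|_{V'}\le Ce+\mu/2.
\]
If $M_1>C$, then $v_\nu+F_\nu$ satisfies \eqref{sol} for large $\nu$. This is a contradiction.
\end{proof}

Choose $3>\sigma_0>\dots>\sigma_N>2$ and put $V_i=\{|\ell|_\infty<\sigma_i\}$. These sets are convex, and they are relatively compact in $B_R$ by the choice of $R$. Fix a large $M$ and apply Lemma \ref{start} with $\mu=M^{-p}$. It shows that $(V_0,\dots,V_N,w_\nu)$ is $(M,2)$-good for $A_\nu$ when $\nu$ is large. For large $\nu$ we also have $|w_\nu|_\infty<1$ on $B_{1/3}$. Lemma \ref{iterate} now gives $W_\nu$ on $B_{1/3}$ with $\delta_\nu W_\nu=0$ and $|W_\nu-\ell|_\infty\le2M^{-2}+o(1)$. Since $M$ can be taken arbitrarily large, Proposition \ref{exact} follows.\qed

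\section{Proof of the Main Result}\label{S:proof}
We begin with two lemmas about the case $r=0$. The first uses the fact that the standard symplectic form tames the structure, in the sense of Gromov \cite{Gro}. From now on we allow ourselves to decrease $\alpha$.

\begin{lemma}\label{inject}
Put $b=(1-\kappa)/4$ and $\tau_0=b/8$. Let $A\in\I(B_1)$, let $\ell$ be a model map, and let $W:B_1\to\C^n$ satisfy $\delta W=0$ and $|W-\ell|\le\tau_0$. Then $W$ is a diffeomorphism from $\Omega=W^{-1}(B_{2b})$ onto $B_{2b}$, and $W(B_{b/4})\subseteq B_b$. The $C^\alpha$ and $H^1$ norms of $W$ on $B_{1/2}$, and of $Z=(W|_\Omega)^{-1}$ on $B_b$, are at most $C$.
\end{lemma}
\begin{proof}
The bounds on $W$ follow from \eqref{cacc} and \eqref{dg}, and the inclusion follows from $|\ell(z)|\le2|z|$.

By the Newlander--Nirenberg theorem, $A$ makes $B_1$ a complex manifold, on which $W$ is holomorphic. Its orientation is the standard one, since model maps preserve orientation. We have $\Omega\subseteq B_{17/32}$, so $W:\Omega\to B_{2b}$ is proper. The linear homotopy from $W$ to $\ell$ omits $B_{2b}$ on $\partial B_{3/4}$, so $W$ has degree one.

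If $u(\zeta)$ is a holomorphic curve in this manifold, then $u_*\partial_{\overline\zeta}\in\LL$. This means that $u_{\overline\zeta}=A^\top\overline{u_\zeta}$, and so
\begin{equation}\label{curve}
|u_{\overline\zeta}|\le\kappa|u_\zeta|.
\end{equation}
Hence the exact form $\omega=\frac i2\sum dz_j\wedge d\zb_j$ is positive on every complex tangent line, and is therefore nondegenerate on every complex tangent subspace. Suppose there were an irreducible compact analytic set of dimension $k\ge1$. Then $\omega^k$ would vanish nowhere on its regular part, which is connected. So $\omega^k$ would have nonzero integral, contrary to Stokes' theorem for analytic sets \cite{Chi}. Thus the fibers of $W|_\Omega$ are finite. The degree is the sum of the local multiplicities over a fiber, and these are positive. So $W:\Omega\to B_{2b}$ is bijective, and hence biholomorphic.

The restriction $u$ of $Z$ to a complex line is bounded by $1$ and satisfies \eqref{curve}. For compactly supported $v$ on $\C$ we have $\|v_\zeta\|=\|v_{\overline\zeta}\|$. Taking $v=\chi(u-u_0)$, with $\chi$ a cutoff and $u_0$ a constant, gives
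\[
\int\chi^2|\nabla u|^2\le C\int|\nabla\chi|^2|u-u_0|^2.
\]
Since $u$ is a function of two real variables, hole filling \cite{Wid} and Morrey's lemma give admissible interior $C^\alpha$ and $H^1$ bounds for $u$. These hold on every complex line. The H\"older bound for $Z$ follows, and the $H^1$ bound follows by Fubini's theorem.
\end{proof}

\begin{lemma}\label{rh}
Let $A\in\I(B_2)$, let $W:B_2\to\C^n$ satisfy $\delta W=0$, and let $f=\det\partial_zW$. Then $\|f\|_{L^2(B_1)}\le C\|f\|_{L^{p_0}(B_2)}$, where $p_0=(2n+2)/(n+2)<2$.
\end{lemma}
\begin{proof}
The form $dW_1\wedge\dots\wedge dW_n=f\,\theta_1\wedge\dots\wedge\theta_n$ is closed. Wedging it with $\phi\bigwedge_{j\ne k}d\zb_j$ and using Stokes' theorem, we get $\int fL_k\phi=0$ for all compactly supported $\phi\in H^1(B_2)$.

Extend $A$ by zero, and let $h=\overline f\,1_{B_1}$. Solve $(D+i)Q=h\,d\zb_1\wedge\dots\wedge d\zb_n$. The part of this equation of degree $n$ reads $h=\sum_kL_kg_k+ig_0$, where $\|g_k\|_{H^1}\le C\|h\|$. If $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$, then
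\[
\|f\|_{B_1}^2=\int\chi fh=\int f\Big(i\chi g_0-\sum_kg_kL_k\chi\Big).
\]
The exponent dual to $p_0$ is $2+2/n$, and $H^1(\C^n)\subseteq L^{2+2/n}$. So the right side is at most $C\|f\|_{L^{p_0}(B_2)}\|f\|_{B_1}$.
\end{proof}

We return to general $r$. Constants may now depend on $r,n,\kappa,K$.

\begin{prop}\label{smooth}
There are $c_1,\epsilon_1>0$ such that the following holds. Let $\LL$ be a smooth elliptic structure on $B(0,2)\subset\R^r\times\C^n$ satisfying \eqref{cordes}. Then there is a smooth chart $\Psi$ on a ball $B=B(x,c_1)\subseteq B(0,2)$, with $|\Psi|\le C$ and
\begin{equation}\label{bih}
C^{-1}|x_1-x_2|^{1/\alpha}\le|\Psi(x_1)-\Psi(x_2)|\le C|x_1-x_2|^\alpha,\qquad\|\Psi\|_{1,B}+\|\Psi^{-1}\|_{1,\Psi(B)}\le C.
\end{equation}
If $\osc(A,B(0,2))\le\epsilon_1$, we may take $x=0$.
\end{prop}
\begin{proof}
Take $\rho_0$ and $\epsilon_0$ from Theorem \ref{tech} with $\tau=\tau_0/4$, and put $\lambda=\tau_0\rho_0/(32K_1)$. For each $|t_0|<\lambda$ we have $A(t_0,\cdot)\in\I(B_1)$. In general take $t_0=0$. Suppose instead that $\osc(A,B(0,2))\le\epsilon_1$, with $\epsilon_1$ small. Then by Fubini's theorem we can choose $|t_0|<\lambda$ with $\int_{B_1}|A(t_0,\cdot)-A_{B(0,2)}|\le\epsilon_0$. Theorem \ref{tech} gives $W_0$ and $\ell$ on a ball $B(z_0,\rho)$ of the slice $t=t_0$, with $z_0=0$ in the second case.

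For $|t-t_0|<2\lambda$ and $|z-z_0|<\rho/2$, the leaf through $(t,z)$ reaches this slice at a point $(t_0,h(t,z))$ with $|h(t,z)-z|\le\tau_0\rho/16$. Put $W=W_0\circ h$. By Lemma \ref{leaves}, $Y_lW=L_kW=0$, and hence $X_lW=0$. Also
\[
|W(t,z)-\ell(z-z_0)|\le\tau_0\rho/2.
\]
So Lemma \ref{inject}, rescaled to $B(z_0,\rho/2)$, applies on every slice $|t-t_0|<2\lambda$. It shows that $\Psi=(t,W)$ is a smooth chart on a ball of fixed radius about $x=(0,z_0)$. It also gives the bounds in \eqref{bih} in the variables $z$ and $w$.

The bounds in $t$ follow from these. Indeed, $\partial_{t_l}W=-\sum_jE_{lj}\partial_{z_j}W$. Next, $W(t,z)=W(t',z')$ for some $z'$ with $|z-z'|\le K_1|t-t'|$. Finally, $t\mapsto\Psi^{-1}(t,w)$ parametrizes a leaf, so it is uniformly Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(E_\nu,A_\nu)\to(E,A)$ be smooth approximants. Consider the countably many balls in $U$ with rational center and radius. Apply Proposition \ref{smooth}, rescaled, to each of these balls and each $\nu$. On balls where the oscillation of $A$ is less than $\epsilon_1$, the same is true of $A_\nu$ for large $\nu$, and there we take the concentric chart.

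By a diagonal argument we pass to a subsequence such that, for each rational ball, the centers of the chart domains converge. After halving their radii we may also assume that the charts $\Psi_\nu=(t,W_\nu)$ converge uniformly, on a fixed ball $V$, to a map $\Psi=(t,W)$. These limits form our family, and $\Sigma$ is the complement of the union of their domains.

\emph{The limits are charts.} The H\"older bounds in \eqref{bih} pass to the limit, so $\Psi$ is a homeomorphism onto an open set. They also show that, for $B(x,\rho)\Subset V$, the set $\Psi_\nu(B(x,\rho))$ contains a ball of radius $c'\rho^{1/\alpha}$ about $\Psi_\nu(x)$, with $c'>0$ independent of $\nu$, $x$ and $\rho$. Hence $\Psi_\nu^{-1}\to\Psi^{-1}$ locally uniformly, and $\Psi,\Psi^{-1}\in H^1_{\rm loc}$. The coefficients converge boundedly almost everywhere, and $\nabla W_\nu\to\nabla W$ weakly in $L^2$. So $X_lW=L_kW=0$. It remains to show that $f=\det\partial_zW\ne0$ almost everywhere. At such points $d\Psi$ is invertible and the $dW_j$ span the annihilator of $\LL$.

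We use a standard argument from the theory of quasiregular maps \cite{BI}. We have
\[
L_{\nu,k}(W_\nu-W)=\sum_j(A-A_\nu)_{kj}\,\partial_{z_j}W\to0\quad\text{in }L^2(V).
\]
Applying \eqref{cacc} on each slice and integrating in $t$ gives $\nabla_zW_\nu\to\nabla_zW$ in $L^2_{\rm loc}$. Along a subsequence, $f_\nu=\det\partial_zW_\nu\to f$ almost everywhere on almost every slice. Fix such a slice. The real Jacobian of $W_\nu$ on it is comparable to $|f_\nu|^2$, and $W_\nu$ is injective and uniformly bounded. So $f_\nu$ is bounded in $L^2$, and therefore $f_\nu\to f$ in $L^{p_0}$.

Fix a point $z$ of the slice and put $m(\rho)=\|f\|_{B(z,\rho)}$ for small $\rho$. Lemma \ref{rh}, rescaled, gives
\begin{equation}\label{rhlim}
m(\rho)\le\limsup_\nu\|f_\nu\|_{B(z,\rho)}\le C\rho^{\,n-2n/p_0}\|f\|_{L^{p_0}(B(z,2\rho))}\le Cm(2\rho).
\end{equation}
The image of $B(z,\rho)$ under $W_\nu$ contains a ball of radius $c'\rho^{1/\alpha}$. So $\|f_\nu\|_{B(z,\rho)}\ge c''\rho^{n/\alpha}$, and \eqref{rhlim} gives $m(2\rho)\ge c'''\rho^{n/\alpha}$. Suppose $z$ were a density point of $\{f=0\}$. Then H\"older's inequality would improve \eqref{rhlim} to $m(\rho)\le o(1)m(2\rho)$ as $\rho\to0$. This would force $m(\rho)=O(\rho^k)$ for every $k$, a contradiction. So $f\ne0$ almost everywhere.

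\emph{Proof of (i).} The transition maps between the smooth charts are annihilated by $\partial_t$ and $\partial_{\overline w}$ in their last $n$ components. This persists under locally uniform limits.

\emph{Proof of (ii).} Every ball of radius $\rho$ contains a rational ball of radius at least $\rho/2$, which gives the first statement. Consequently there is a fixed $k$ such that, when a cube in $U$ is divided into $k^{r+2n}$ equal cubes, at least one of them misses $\Sigma$. Iterating, we get $\dim\Sigma\le\log(k^{r+2n}-1)/\log k<r+2n$.

\emph{Proof of (iii).} Choose a rational ball in $B(x,\rho)$, of radius at least $\rho/2$, whose center is very close to $x$. The oscillation of $A$ on it is at most $2^{r+2n+1}\epsilon$, which is less than $\epsilon_1$ if $\epsilon$ is small. So its chart is the concentric one.

\emph{Proof of (iv).} Each chart satisfies $Y_lW=0$ and, by \eqref{realeq}, $\dv_z(a\nabla_zW)=0$. Hence
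\[
\dv_z(a\nabla_zW)+\lambda\sum_l\partial_{t_l}(Y_lW)=0.
\]
For small $\lambda>0$ this is a real, uniformly elliptic equation in divergence form. Its coefficients are smooth functions of $(E,A)$, so they are of class $\Zyg^s$ near $x$. Interior Schauder estimates give $W\in\Zyg^{s+1}$ near $x$. (See \cite[\S8.11]{GT} for $s<1$. For general $s$ one freezes the coefficients and rescales in the usual way, using that $\Zyg^s$ is an algebra and that the Laplacian gains two derivatives in the Zygmund scale.)

To see that $d\Psi(x)$ is invertible, use (iii) to get charts $(t,W^\rho)$ on $B(x,c\rho)$ for all small $\rho$. Consider the rescaled maps
\[
y\mapsto\rho^{-1}\big(W^\rho(x+\rho y)-W^\rho(x)\big),\qquad y\in B(0,c).
\]
They give charts with uniform bi-H\"older bounds, by \eqref{bih}. By the Schauder estimates, they converge in $C^1_{\rm loc}$ along a sequence $\rho\to0$. On the slice $t=0$ the limit is injective, and it is a holomorphic function of $z-A(x)^\top\zb$. So its Jacobian does not vanish. Therefore $\partial_zW^\rho(x)$ is invertible for some $\rho$. The transition maps are biholomorphic in $w$, so the same holds for every chart of the family whose domain contains $x$. The inverse function theorem in Zygmund spaces \cite[\S2.1]{Str} completes the proof.
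\end{proof}

\begin{thebibliography}{AHS}
\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.
\bibitem[AHS]{AHS} M. Atiyah, N. Hitchin and I. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.
\bibitem[BI]{BI} B. Bojarski and T. Iwaniec, \emph{Analytical foundations of the theory of quasiconformal mappings in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. 8 (1983), 257--324.
\bibitem[Chi]{Chi} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem[Cor]{Cor} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956), 278--312.
\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
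\bibitem[Gro]{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.
\bibitem[HT]{HT} C. D. Hill and M. Taylor, \emph{Integrability of rough almost complex structures}, J. Geom. Anal. 13 (2003), 163--172.
\bibitem[H1]{Hor1} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. 113 (1965), 89--152.
\bibitem[H2]{Hor2} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem[Mal]{Mal} B. Malgrange, \emph{Sur l'int\'egrabilit\'e des structures presque-complexes}, Symposia Mathematica II, Academic Press, 1969, 289--296.
\bibitem[Mor]{Mor} C. B. Morrey, \emph{On the solutions of quasi-linear elliptic partial differential equations}, Trans. Amer. Math. Soc. 43 (1938), 126--166.
\bibitem[MT]{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.
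\bibitem[NN]{NN} A. Newlander and L. Nirenberg, \emph{Complex analytic coordinates in almost complex manifolds}, Ann. of Math. 65 (1957), 391--404.
\bibitem[Nir]{Nir} L. Nirenberg, \emph{A complex Frobenius theorem}, Seminars on Analytic Functions I, Institute for Advanced Study, 1957, 172--189.
\bibitem[Str]{Str} B. Street, \emph{Sharp regularity for the integrability of elliptic structures}, arXiv:1810.10057.
\bibitem[Web]{Web} S. Webster, \emph{A new proof of the Newlander--Nirenberg theorem}, Math. Z. 201 (1989), 303--316.
\bibitem[Wid]{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
\bibitem[Yao]{Yao} L. Yao, \emph{On rough Frobenius-type theorems and their H\"older estimates}, Ph.D. thesis, arXiv:2210.09143; see also arXiv:2202.07729.
\bibitem[Zhu]{Zhu} I. V. Zhuravlev, \emph{On the existence of a homeomorphic solution for a multidimensional analogue of the Beltrami equation} (Russian), Dokl. Akad. Nauk 324 (1992), no. 5.
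\end{thebibliography}

\end{document}
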